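\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Laughlin Liquids in a Synthetic Dimension from Circularly Shaking a Harmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaking a harmonic trap turns its ladder of eigenstates into a synthetic dimension and supplies an artificial magnetic field. Whether this setting can host a fractional quantum Hall liquid has remained open. We show that it can, if a round waveguide is shaken along a circle and given a co-rotating ellipticity. The driven many-body problem is then exactly static in a rotating frame. When the two drive amplitudes obey one matching condition, the high-frequency Hamiltonian factorises. Its lowest band becomes a gapped Landau level, flat to exponential accuracy along the whole semi-infinite ladder outside an edge region. For bosons with contact repulsion on a ring of one drive wavelength, we prove that the Laughlin state is the exact and unique ground state at small detuning, for every atom number and interaction strength. For longer rings, we prove that all Laughlin states have exponentially small energy, and that the ground state of a confined strip converges exponentially to the Laughlin state as the drive is increased. The many-body gap is shown to be positive, but not to be uniform in the atom number.
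\end{abstract}
\maketitle

\section{Introduction}

A set of coupled atomic states can act as a lattice along a synthetic dimension, and the phases of the couplings can act as a magnetic field~\cite{Celi}. This idea has given access to chiral edge motion and to bulk Hall responses in cold gases~\cite{Mancini,Chalopin}. A central goal is now to reach fractional quantum Hall (FQH) liquids, of which the Laughlin state is the prototype~\cite{Laughlin}.

Price, Ozawa and Goldman proposed building the synthetic dimension from the levels $\lambda=0,1,2,\dots$ of a harmonic trap, coupled by shaking the trap along a line~\cite{POG}. They derived a Harper-Hofstadter model in the rotating-wave approximation (RWA), found its edge modes numerically, and raised the possibility of FQH states. Bloch oscillations along this dimension have since been observed~\cite{Oliver}. There are also proposals for quantised transport~\cite{Salerno}, tunable edges~\cite{Reid1} and general single-particle couplings~\cite{Guo}.

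The interacting problem is much less advanced. Contact interactions decay only algebraically along $\lambda$, and they change the levels of the colliding atoms~\cite{POG}. The latest study treats them at mean-field level and leaves the strongly correlated regime open~\cite{Reid2}. The range matters, since infinite-range interactions along a synthetic dimension can turn a Laughlin-type liquid into a trivial density wave~\cite{Geraghty}. For internal-state dimensions, Laughlin-like states have been found numerically in ladders and small systems~\cite{Strinati,Chalopin}, and pulse sequences have been proposed to shorten the interaction range~\cite{Barbiero}. To our knowledge, no FQH ground state has been established for a synthetic dimension of trap states.

\subsection{Scope of this work}

We change the drive of Ref.~\cite{POG} in two ways. The trap is shaken along a circle, and it is made slightly elliptical, with axes that follow the shaking. The potential remains quadratic in the transverse coordinates, and the interactions are not modulated. The rotating-frame Hamiltonian is exactly time independent, which excludes runaway heating. For its high-frequency limit we prove three results.
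\begin{enumerate}
\item The lowest band is exponentially flat and has a gap that is uniform along the entire ladder. For the drive of Ref.~\cite{POG} in a waveguide, no gap survives once all levels are included.
\item On a ring of one drive wavelength, the Laughlin state at filling $1/2$ is the exact ground state. No projection onto the lowest band is needed.
\item On rings of any number of wavelengths, the Laughlin states have exponentially small energy. For a strip with the usual orbital cut-off and a strong enough drive, the ground state is unique and exponentially close to the Laughlin state.
\end{enumerate}

Several ingredients are known. Circular trap states form the lowest Landau level of a rotating gas, in which contact interactions have Laughlin zero modes~\cite{Wilkin}. Our second result reduces to that one when the drive is switched off. Factorised Hamiltonians are familiar from supersymmetric quantum mechanics~\cite{Witten}. The principle that a band closed under multiplication by a complex coordinate supports Laughlin states underlies the Kapit-Mueller model and the theory of ideal bands~\cite{Kapit,Ideal}. Laughlin states of spatially separated coupled wires were studied in Refs.~\cite{Kane,Budich}. What is new here is a drive that gives the synthetic plane this structure, together with the error bounds and ground-state theorems.

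\subsection{Outline}

Section~\ref{sec:model} introduces the drive and its effective Hamiltonian. Section~\ref{sec:band} establishes the flat band and its edge mode. Section~\ref{sec:int} gives the interactions and explains why the shaking must be circular. Section~\ref{sec:fqh} contains the many-body results, and Sec.~\ref{sec:disc} discusses limitations and experimental scales. The longer estimates are proved in two appendices.

\section{Synthetic Dimension from Circularly Shaking a Trap}\label{sec:model}

\subsection{The model}

Atoms of mass $M$ move freely along $y$ and are trapped with the same frequency $\omega$ along $x$ and $z$. We set $\hbar=1$, $l_{\rm H}=(M\omega)^{-1/2}$ and $w=(x+iz)/l_{\rm H}$. In terms of the circular modes $\hat a=\partial_w+\bar w/2$ and $\hat b=\partial_{\bar w}+w/2$, the static Hamiltonian is
\be
\hat H_0=\frac{\hat p_y^2}{2M}+\omega(\hat a^\dagger\hat a+\hat b^\dagger\hat b).
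\ee
We also have $w=\hat a^\dagger+\hat b$, and the angular momentum about the guide is $\hat a^\dagger\hat a-\hat b^\dagger\hat b$.

The drive is defined through transverse axes that rotate in time and twist along the guide:
\be
\hat V(t)=-\kappa\,x_\parallel+\tfrac12M\Omega^2x_\perp^2,
\qquad x_\parallel+ix_\perp=(x+iz)\,e^{-i(\omega_Dt+ky)} .
\label{drive}
\ee
Here $k,\Omega>0$, and $\omega_D=\omega-\Delta$ with a detuning $\Delta$. The first term consists of two copies of the drive of Ref.~\cite{POG}, applied along $x$ and $z$ in quadrature. The second term is the ellipticity. Throughout, we impose the matching condition
\be
\kappa=k\Omega/2 .
\label{match}
\ee

This condition has a simple meaning. The ellipticity binds atoms to the rotating helicoid $x_\perp=0$. At radius $r$, their oscillation along $y$ has zero-point energy $k\Omega r/2$. On the half $x_\parallel>0$, the energy $-\kappa r$ cancels it at every radius.

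\subsection{The effective Hamiltonian}

We apply the rotation $\exp[i\omega_Dt(\hat a^\dagger\hat a-\hat b^\dagger\hat b)]$ to every atom. It commutes with $\hat H_0$ and with any isotropic interaction $\hat H_{\rm int}$. The rotating-frame Hamiltonian is therefore exactly
\be
\hat K=\sum_i\Big[\frac{\hat p_y^2}{2M}+\hat V(0)+\Delta\,\hat a^\dagger\hat a+(2\omega-\Delta)\,\hat b^\dagger\hat b\Big]_i+\hat H_{\rm int}.
\label{K}
\ee

At high frequency the $b$ mode is frozen in its vacuum. The remaining states $|\lambda\rangle$, with $\hat\lambda=\hat a^\dagger\hat a$, are the synthetic sites. We strip off their common factor $e^{-|w|^2/2}$. A wave function $\psi(w,y)$ is then entire in $w$, with $\hat a^\dagger=w$, $\hat a=\partial_w$ and transverse norm
\be
\|F\|^2=\int\frac{d^2w}{\pi}\,|F(w)|^2e^{-|w|^2},\qquad \|w^\lambda\|^2=\lambda!\,.
\label{norm}
\ee
Projecting Eq.~\eqref{K} onto these states and dropping a constant $G$ gives
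\be
\hat H_{\rm eff}=\frac{\hat p_y^2}{2M}+\Delta\hat\lambda+G(2\hat\lambda+1)
-\big(J\,\hat a\,e^{iky}+G\,\hat a^2e^{2iky}+{\rm h.c.}\big),
\label{Heff}
\ee
where $J=\kappa l_{\rm H}/2$ and $G=\Omega^2/8\omega$. This describes wires labelled by $\lambda$, with first- and second-neighbour tunnelling, in a uniform magnetic field $k$. Under Eq.~\eqref{match}, one dimensionless drive strength $s$ remains:
\be
J=sE_R,\qquad G=s^2E_R,\qquad E_R=\frac{k^2}{2M},\qquad s=\frac{M\Omega l_{\rm H}}{2k}.
\ee

\subsection{Validity of the effective Hamiltonian}

The projection requires $J\sqrt\lambda$, $G\sqrt\lambda$, $\Delta$ and the interaction energy per atom to be small compared with $\omega$. This is the counterpart of the high-frequency regime of Ref.~\cite{POG}. Results 1--3 below are statements about the projected model.

The absence of runaway heating needs no projection. Since $\partial_yx_\perp=-kx_\parallel$, Eq.~\eqref{match} gives
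\be
\frac{\hat p_y^2}{2M}+\hat V(0)=\frac1{2M}(\partial_y-M\Omega x_\perp)^\dagger(\partial_y-M\Omega x_\perp)\ge0 .
\ee
For repulsive interactions and $0<\Delta<2\omega$, the conserved operator $\hat K$ is thus a sum of non-negative terms. At all times,
\be
\sum_i\langle\hat b_i^\dagger\hat b_i\rangle\le\frac{\langle\hat K\rangle}{2\omega-\Delta},\qquad
\sum_i\langle\hat\lambda_i\rangle\le\frac{\langle\hat K\rangle}{\Delta}.
\label{heat}
\ee
The first bound also holds at $\Delta=0$. There, the exact Laughlin states found below have $\langle\hat K\rangle=NG$ for $N$ atoms with zero-range interactions. The mean fraction of atoms outside the synthetic lattice then never exceeds $G/2\omega$.

\section{A Flat Landau Level in the Synthetic Plane}\label{sec:band}

\subsection{Factorisation and zero modes}

We first take $\Delta=0$. Direct expansion shows that
\be
\hat H_{\rm eff}=\frac{\hat Q^\dagger\hat Q}{2M},\qquad
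\hat Q=\partial_y+iks\big(\hat a^\dagger e^{-iky}-\hat a\,e^{iky}\big).
\label{Q}
\ee
We introduce
\be
Z=w+s\,e^{iky},\qquad \Phi=\exp\big(s\,w\,e^{-iky}+iks^2y\big).
\ee
These satisfy $\hat Q\Phi=0$ and $(\partial_y-ikse^{iky}\partial_w)Z=0$. Hence $\hat Q[F(Z,y)\Phi]=\Phi\,\partial_yF$, with the derivative taken at fixed $Z$, and
\be
\hat Q\psi=0\quad\Longleftrightarrow\quad\psi=F(Z)\,\Phi\ \text{ with $F$ entire}.
\label{kernel}
\ee
Thus $Z$ plays the role of the complex coordinate of a Landau level.

The operator $\hat\nu=\hat\lambda+\hat p_y/k$ is conserved. Its eigenstates are $\psi=e^{ik\nu y}\chi(u)$, where $u=we^{-iky}$. On $\chi$, the operator $\hat Q$ acts as $-ik\hat T_\nu$, with
\be
\hat T_\nu=\hat\lambda-\nu+s(\hat a-\hat a^\dagger)=(u+s)(\partial_u-s)-\mu,
\qquad\mu\equiv\nu-s^2 .
\label{T}
\ee
The energies $E_0(\nu)\le E_1(\nu)\le\dots$ are the eigenvalues of $E_R\hat T_\nu^\dagger\hat T_\nu$. They are discrete because $\hat\lambda$ dominates $\hat a$ and $\hat a^\dagger$.

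Since $\hat a-\hat a^\dagger$ is anti-Hermitian, every normalised $\chi$ obeys
\be
|\langle\hat\lambda\rangle-\nu|=|{\rm Re}\langle\hat T_\nu\rangle|\le\|\hat T_\nu\chi\| .
\label{centre}
\ee
At low energy, $\nu$ is therefore the position of the orbital along the synthetic dimension.

The equation $\hat T_\nu\chi=0$ has the solution
\be
\chi=(u+s)^\mu e^{su},
\label{formal}
\ee
which is entire only for $\mu=0,1,2,\dots$. For other $\mu>0$ it has a branch cut along $u\le-s$. The cut lies far from the weight of the orbital, which is why the band is almost flat.

\subsection{Energy dispersion}

The small parameter of this work is
\be
\epsilon=\frac{\Gamma(4s^2+1)}{(4s^2)^{4s^2}}\simeq\sqrt{8\pi}\,s\,e^{-4s^2}.
\ee
It decreases from $3/32$ at $s=1$ to $1.1\times10^{-6}$ at $s=2$ and $3.5\times10^{-15}$ at $s=3$.

\medskip\noindent{\bf Result 1.} {\it The dispersion satisfies}
\begin{align}
&E_1(\nu)\ge E_R/4 &&\text{for all }\nu,\label{gap}\\
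&E_0(\nu)\ge E_R\,\nu^2 &&\text{for }\nu<0,\label{edge}\\
&0\le E_0(\nu)\le \epsilon E_R\sin^2(\pi\mu)/\pi^2 &&\text{for }\mu\ge0,\ s\ge1.\label{flat}
\end{align}

To prove Eq.~\eqref{gap}, let $\lambda_0$ be the site closest to $\nu$, and let $\chi$ vanish on that site. Write $\chi=\chi_++\chi_-$ for its parts above and below $\lambda_0$. The operator $\hat a-\hat a^\dagger$ does not connect these parts, and its expectation value in each is imaginary. Therefore
\be
\|\chi\|\,\|\hat T_\nu\chi\|\ge{\rm Re}\langle\chi_+-\chi_-|\hat T_\nu\chi\rangle
=\big\langle\chi\big|\,|\hat\lambda-\nu|\,\big|\chi\big\rangle\ge\tfrac12\|\chi\|^2 .
\ee
These states form a subspace of codimension one, so the min-max principle gives Eq.~\eqref{gap}. Equation~\eqref{edge} follows from Eq.~\eqref{centre} and $\hat\lambda\ge0$. Equation~\eqref{flat} is proved in Appendix~\ref{app:A}, using a truncated Taylor series of Eq.~\eqref{formal} as a trial state.

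For $s=2$, the gap thus exceeds the bandwidth by a factor of more than $2\times10^6$ on the whole half-line $\nu\ge4$. Only the branch $E_0$ crosses the gap, and it does so at $\nu<s^2$. By Eq.~\eqref{centre}, the states in the gap have $\langle\hat\lambda\rangle<s^2+1/2$. They form the chiral edge mode.

For comparison, the drive of Ref.~\cite{POG} in a waveguide gives $E_R(\hat\lambda-\nu)^2-J(\hat a+\hat a^\dagger)$. The states $(|\lambda\rangle+|\lambda+1\rangle)/\sqrt2$ with $\lambda=\lambda_0,\lambda_0+3,\dots$ are mutually uncoupled. Any fixed number of them have energy $-J\sqrt\nu+O(1)$. Every branch therefore runs from $+\infty$ at $\nu\to-\infty$ to $-\infty$ at $\nu\to+\infty$, and a gap exists only within a restricted range of levels.

\subsection{Detuning and Hall drift}

A detuning can be included exactly. We use $\Delta\hat\lambda=\Delta\hat\nu-v_{\rm H}\hat p_y$, where $v_{\rm H}=\Delta/k$, and extract a factor $e^{iMv_{\rm H}y}$ from the wave function. Up to a constant,
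\be
\hat H_{\rm eff}\to\frac{\hat Q^\dagger\hat Q}{2M}+\Delta\hat\nu .
\label{boost}
\ee
The band is tilted, but its eigenstates are unchanged. We work in this gauge from now on. A zero mode has $\langle\hat p_y\rangle={\rm Im}\langle\hat Q\rangle=0$, so its velocity in the laboratory is exactly $v_{\rm H}$.

\section{Interactions in the Synthetic Dimension}\label{sec:int}

For bosons with scattering length $a_s>0$, the projected contact interaction is
\be
\hat H_{\rm int}=g\sum_{i<j}\delta(y_i-y_j)\,\hat\Pi_{ij},\qquad g=2\omega a_s .
\label{Hint}
\ee
The operator $\hat\Pi$ is defined on two-particle functions $X(w_1,w_2)$ by
\be
\langle X|\hat\Pi|X\rangle=\|X(w,w)\|_*^2,\qquad
\|F\|_*^2\equiv2\int\frac{d^2w}{\pi}\,|F|^2e^{-2|w|^2}.
\ee
It conserves $\Lambda=\lambda_1+\lambda_2$, and a Gaussian integral gives
\be
\langle\lambda_3,\lambda_4|\hat\Pi|\lambda_1,\lambda_2\rangle
=2^{-\Lambda}\sqrt{\binom{\Lambda}{\lambda_1}\binom{\Lambda}{\lambda_3}} .
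\ee
These are the matrix elements familiar from rotating gases~\cite{Wilkin}. For each $\Lambda$, they form a projector of rank one. They also have Gaussian tails in the synthetic separation, since $2^{-\Lambda}\binom{\Lambda}{\lambda_1}\le e^{-(\lambda_1-\lambda_2)^2/2\Lambda}$. The physical reason is that different sites occupy rings of different radii.

\subsection{Comparison with linear shaking}

Within the RWA, Eq.~\eqref{Heff} can also be obtained by shaking along a line and modulating the trap frequency at $2\omega_D$. The interaction is then different. It gives each level of the relative oscillator a weight proportional to its probability density at the origin, and this is positive for every even level. Two bosons at $y_1=y_2$ occupy only even relative levels.

A state without interaction energy would therefore have to vanish at $y_1=y_2$ for all $\lambda_1$ and $\lambda_2$. By Eq.~\eqref{kernel}, a zero mode with this property vanishes identically. With linear shaking, the same flat band thus has no zero-energy state of two or more interacting bosons.

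\section{Reaching the Fractional Quantum Hall Regime}\label{sec:fqh}

We place $N\ge2$ bosons on a ring of $q$ drive wavelengths, $L_y=2\pi q/k$, so that the synthetic plane becomes a cylinder. We fix the boundary phase so that the allowed values of $\mu$ are the multiples of $1/q$. This is the ordinary periodic condition when $q(s^2+\Delta/2E_R)$ is an integer. Up to a constant, the Hamiltonian is
\be
\hat{\mathcal H}=\hat{\mathcal H}_0+\Delta\hat{\mathcal M},\qquad
\hat{\mathcal H}_0=\sum_i\frac{\hat Q_i^\dagger\hat Q_i}{2M}+\hat H_{\rm int}\ge0,
\ee
where $\hat{\mathcal M}=\sum_i(\hat\nu_i-s^2)$ commutes with $\hat{\mathcal H}_0$.

\subsection{Exact ground state for one drive wavelength}

For $q=1$, every orbital of the lowest band with $\mu\ge0$ is an exact zero mode, $Z^\mu\Phi$.

\medskip\noindent{\bf Result 2.} {\it Let $q=1$. For every $N$, $s>0$ and $g>0$, the zero modes of $\hat{\mathcal H}_0$ are spanned by the symmetric polynomials in $Z_1,\dots,Z_N$ multiplied by
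\be
\Psi_{\rm L}=\prod_{i<j}(Z_i-Z_j)^2\prod_i\Phi(w_i,y_i).
\label{Laughlin}
\ee
There is a $\Delta_c>0$ such that, for $0<\Delta<\Delta_c$, the state $\Psi_{\rm L}$ is the unique ground state of $\hat{\mathcal H}$ and is separated from all other states by a gap.}
\medskip

A zero mode must be annihilated by every $\hat Q_i$. By Eq.~\eqref{kernel}, it equals $F(Z_1,\dots,Z_N)\prod_i\Phi$, with $F$ entire and symmetric. Its interaction energy vanishes if and only if $F=0$ whenever $Z_i=Z_j$. By symmetry, $F$ is then divisible by $\prod_{i<j}(Z_i-Z_j)^2$.

Since $\hat\nu Z=Z$ and $\hat\nu\Phi=s^2\Phi$, the operator $\hat{\mathcal M}$ measures the total degree of $F$. This gives the first statement. It also shows that there is no zero mode for $\mathcal M<\mathcal M_{\rm L}\equiv N(N-1)$, and exactly one for $\mathcal M=\mathcal M_{\rm L}$.

Each sector of fixed $\mathcal M$ has a discrete spectrum. For $g=0$ and bounded energy, Eq.~\eqref{edge} bounds every $\nu_i$ from below. Their sum is fixed, so they are also bounded from above, and only finitely many levels occur. Adding $\hat H_{\rm int}\ge0$ can only raise the min-max values.

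The lowest eigenvalue $\gamma_{\mathcal M}$ of $\hat{\mathcal H}_0$ is therefore positive for $\mathcal M<\mathcal M_{\rm L}$. It grows quadratically as $\mathcal M\to-\infty$, by Eq.~\eqref{edge}, because some atom has $\nu\le s^2+\mathcal M/N$. Hence
\be
\Delta_c=\min_{\mathcal M<\mathcal M_{\rm L}}\frac{\gamma_{\mathcal M}}{\mathcal M_{\rm L}-\mathcal M}>0 .
\ee
Sectors with $\mathcal M<\mathcal M_{\rm L}$ lie at least $\Delta_c-\Delta$ above $\Psi_{\rm L}$, and those with $\mathcal M>\mathcal M_{\rm L}$ lie at least $\Delta$ above it. Within its own sector, $\Psi_{\rm L}$ is isolated. This completes the proof.

\subsection{Rings of arbitrary length}

For general $q$ there are $q$ orbitals per synthetic site. A liquid of fixed width along $\lambda$ then contains a number of atoms proportional to $L_y$. We consider the $D$ values $\mu_j=j/q$, with $j=0,\dots,D-1$. The formal solutions~\eqref{formal} are proportional to $\xi^j\Phi$, where
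\be
\xi=e^{iky/q}\Big(\frac{u+s}{2s}\Big)^{1/q}.
\ee
In Appendix~\ref{app:A} we construct admissible orbitals $\psi_j$ that approximate them.

For a symmetric polynomial $P(\xi_1,\dots,\xi_N)$ of degree below $D$ in each variable, let $\Psi_P$ be the state obtained by replacing each $\xi^j$ with $\psi_j$. We now write $\Psi_{\rm L}$ for the normalised state with $P=\prod_{i<j}(\xi_i-\xi_j)^2$. For $q=1$ it agrees with Eq.~\eqref{Laughlin}.

To confine the liquid we use the standard orbital cut-off for Hall cylinders~\cite{Rezayi}. We define the \emph{strip} as the space in which every atom has $\mu\in\{\mu_0,\dots,\mu_{D-1}\}$, with all bands retained. We also set $U=\binom N2gD/L_y$.

\medskip\noindent{\bf Result 3.} {\it Let $s\ge1$ and $g>0$, and let $q$ be any positive integer.

(i) For all $N$ and $D$, and every $P$ divisible by $\prod_{i<j}(\xi_i-\xi_j)^2$, the normalised state $\Psi_P$ has
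\be
0\le\langle\hat{\mathcal H}_0\rangle\le\epsilon\,(NE_R+16U).
\label{upper}
\ee

(ii) Let $D=2N-1$, and suppose that
\be
N\Big(4\ln N+1+\frac{N^2}{q^2s^2}\Big)\le s^2 .
\label{size}
\ee
Then every normalised state $\Psi$ in the strip, with $E=\langle\Psi|\hat{\mathcal H}_0|\Psi\rangle$, obeys}
\be
1-|\langle\Psi_{\rm L}|\Psi\rangle|^2\le60N\,e^{2s^2}\Big(\frac EU+\frac E{E_R}+N\epsilon\Big).
\label{lower}
\ee

The proof is given in Appendix~\ref{app:B}. Part (i) does not use the cut-off. It places the Laughlin state, its quasiholes and its edge excitations exponentially close to the exact minimum of the energy. At a fixed accuracy, the offset $s^2$ of the liquid along $\lambda$ needs to grow only logarithmically with $N$ and $D$.

Part (ii) excludes competing states. By Eq.~\eqref{upper}, the ground state of $\hat{\mathcal H}_0$ restricted to the strip has $E\le\epsilon(NE_R+16U)$. Insert this into Eq.~\eqref{lower}, at fixed $q$ and $gk/E_R$. The infidelity is then at most $e^{-2s^2}$ times a polynomial in $s$. For large $s$, two orthogonal states cannot both satisfy this bound, so the ground state is unique.

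This limit is two-dimensional. The orbital $\mu=0$ is a coherent state of width $s$ along $\lambda$, while the strip has width $2N/q$ and the orbital spacing is $1/q$. For any fixed $q$ and any fixed ratio $N/qs$, however large, Eq.~\eqref{size} holds once $s$ is large enough. The result therefore covers strips many orbital widths across, far from the thin-cylinder limit.

\subsection{Probing the fractional Hall response}

Under a detuning, the exact zero modes drift at $v_{\rm H}=\Delta/k$. For the states of Result 3(i), Eq.~\eqref{centre} and Appendix~\ref{app:A} bound the deviation from this velocity by $k\sqrt\epsilon/\pi M$. The current along the guide is thus $I=Nv_{\rm H}/L_y=N\Delta/2\pi q$.

Each atom of the Laughlin liquid takes up two orbitals, so the potential drop across the liquid is $2N\Delta/q$. The ratio of current to potential drop is $1/4\pi$. Restoring units, the Hall conductance is $1/(2h)$.

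\section{Discussion}\label{sec:disc}

\subsection{Comments on the many-body gap and the geometry}

We have not shown that the many-body gap or $\Delta_c$ stays finite as $N$ or $s$ grows. A uniform gap has recently been reported for the fermionic Laughlin model on the sphere~\cite{Gap}, but we do not extend that result to the present geometry. Condition~\eqref{size} comes from a crude gap estimate and is only sufficient. The cut-off in Result 3(ii) is also an idealisation of a confining potential, whereas Result 2 uses only the detuning.

Exact zero modes do not require a ring. At $\Delta=0$, add $\frac12M\omega_y^2y^2-M\omega_y\Omega\,y\,x_\perp$ to Eq.~\eqref{drive}. Up to a constant, this replaces $\hat Q$ by $\hat Q+M\omega_yy$. The zero modes of Result 2, multiplied by $\prod_ie^{-M\omega_yy_i^2/2}$, are then exact ground states in a straight, cigar-shaped trap.

\subsection{Comments on trap imperfections}

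A round anharmonicity $\beta r^4$ keeps the rotating-frame Hamiltonian static. However, it adds $\beta l_{\rm H}^4(\hat\lambda+1)(\hat\lambda+2)$ to Eq.~\eqref{Heff}, and the quadratic part bends the band. A static difference between the two trap frequencies converts $a$ quanta into $b$ quanta resonantly. Both effects must be small compared with the many-body gap. The need for a round guide, with both transverse directions in use, is the main cost relative to Ref.~\cite{POG}.

\subsection{Experimental parameters}

The following figures are order-of-magnitude estimates. For $^{87}$Rb with $\omega/2\pi=10$~kHz and a drive wavelength of $10~\mu$m, we have $E_R/h\approx23$~Hz. The choice $s=2$ requires an ellipticity $\Omega^2/\omega^2\approx0.07$, and Eq.~\eqref{heat} limits the leakage from the synthetic lattice to about $0.5\%$.

A harmonic expansion about the helicoid gives a band gap $\omega_c\approx4J\sqrt\lambda$. This is about $2\pi\times700$~Hz at $\lambda=16$, well above the bound~\eqref{gap}. The pair interaction energy $g\sqrt{M\omega_c/2\pi}$ is about $h\times100$~Hz, or $5$~nK. Virtual $b$ quanta shift the band by about $G\omega_c/2\omega$, which is a few hertz. In practice this shift and the trap imperfections, rather than $\epsilon$, will set the bandwidth.

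\appendix

\section{Orbitals of the flat band}\label{app:A}

Let $R=2s\ge2$, $\mu\ge0$ and $x!\equiv\Gamma(x+1)$. We substitute $\chi(u)=e^{su-s^2/2}F(\zeta)$, with $\zeta=u-s$. Then $|\chi|^2e^{-|u|^2}=|F|^2e^{-|\zeta|^2}$, and $\hat T_\nu$ becomes $(\zeta+R)\partial_\zeta-\mu$. We define
\be
f_\mu=(\zeta+R)^\mu,\qquad \tilde f_\mu=\sum_{n=0}^{m}c_n\zeta^n,\qquad c_n=\binom\mu nR^{\mu-n},
\ee
using the principal branch. The integer $m$ is fixed by $d\equiv m-\mu\in[R^2-1,R^2)$. The orbitals of Sec.~\ref{sec:fqh} are
\be
\psi_j=L_y^{-1/2}\,e^{ik(s^2+\mu_j)y}\,e^{su-s^2/2}\,R^{-\mu_j}\tilde f_{\mu_j}(u-s).
\label{orbitals}
\ee
We shall prove
\begin{align}
\|\hat T_\nu\tilde f_\mu\|^2&\le\epsilon\,\pi^{-2}\sin^2(\pi\mu)\,\|\tilde f_\mu\|^2,\label{A1}\\
\|f_\mu-\tilde f_\mu\|^2&\le\tfrac98\,\epsilon\,\|\tilde f_\mu\|^2,\label{A2}\\
\|\tilde f_\mu\tilde f_{\mu'}-f_{\mu+\mu'}\|_*&\le4\sqrt\epsilon\,\|\tilde f_\mu\|\,\|\tilde f_{\mu'}\|.\label{A3}
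\end{align}
The first of these gives Eq.~\eqref{flat}. For integer $\mu$ we have $\tilde f_\mu=f_\mu$, and the first two are trivial.

\emph{Preliminary bounds.} The function $\ln x!$ is convex, the function $\ln(x!/x^x)$ is concave, and both vanish at $x=0$. For $\alpha,\beta\ge0$ this gives
\be
\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}\le\frac{\alpha!\,\beta!}{(\alpha+\beta)!}\le1 .
\label{gamma}
\ee
The function $\eta(x)=x!\,R^{-2x}$ is log-convex, with $\eta(R^2-1)=\eta(R^2)=\epsilon$ and $\eta(R^2+1)\le5\epsilon/4$. Hence $\eta(d)\le\epsilon$ and $\eta(d+\frac12)\le\sqrt{5/4}\,\epsilon\le9\epsilon/8$.

Next, keep only the term $n=\lfloor\mu\rfloor$ of $\tilde f_\mu$, and put $\delta=\mu-n$. Using Eq.~\eqref{gamma} and $\delta!\le1$,
\be
\|\tilde f_\mu\|^2\ge\frac{(\mu!)^2R^{2\delta}}{n!\,(\delta!)^2}\ge\mu!\,.
\label{normlow}
\ee

\emph{Kinetic energy.} Since $R(n+1)c_{n+1}=(\mu-n)c_n$, only the highest term survives in $\hat T_\nu\tilde f_\mu=d\,c_m\zeta^m$. The reflection formula for $\Gamma$ gives $|d\,c_m|=|\sin\pi\mu|\,\mu!\,d!\,R^{-d}/(\pi\,m!)$. Therefore
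\be
\|\hat T_\nu\tilde f_\mu\|^2=\frac{\sin^2\pi\mu}{\pi^2}\;\frac{\mu!\,d!}{m!}\;\mu!\,\eta(d).
\ee
Equations~\eqref{gamma} and \eqref{normlow} now give Eq.~\eqref{A1}.

\emph{Distance from the formal solution.} For $n\in\mathbb Z$, let $I_n(r)$ be the angular average of $f_\mu\zeta^{-n}$ on the circle $|\zeta|=r$. For $r<R$ it equals $c_n$, where $c_n=0$ for $n<0$. For $r>R$, the identity $r\partial_r=-i\partial_\theta$ reduces its derivative to the jump across the cut:
\be
I_n'(r)=(-1)^n\frac{\sin\pi\mu}{\pi}\,(r-R)^\mu\,r^{-n-1}.
\ee
Also, $I_n(\infty)=0$ for $n>\mu$. The $n$th Fourier coefficient of $f_\mu-\tilde f_\mu$ on the circle is thus $r^n\int_0^rI_n'$ for $n\le m$, and $-r^n\int_r^\infty I_n'$ for $n>m$.

Put $\tau=m+\frac12$ and $d'=d+\frac12$. By Eq.~\eqref{gamma},
\be
A\equiv\max_{r\ge R}\frac{(r-R)^\mu}{r^\tau}=R^{-d'}\frac{\mu^\mu d'^{\,d'}}{\tau^\tau}\le R^{-d'}\frac{\mu!\,d'!}{\tau!}.
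\ee
In both cases the Fourier coefficient is then at most $Ar^\tau/(\pi|n-\tau|)$ in modulus. Parseval's identity and $\sum_n(n-\tau)^{-2}=\pi^2$ bound the angular average of $|f_\mu-\tilde f_\mu|^2$ by $A^2r^{2\tau}$. The radial integral gives
\be
\|f_\mu-\tilde f_\mu\|^2\le A^2\tau!\le\mu!\,\eta(d'),
\ee
which proves Eq.~\eqref{A2}. Since $9\epsilon/8<1/9$, it follows that
\be
\tfrac23\|\tilde f_\mu\|\le\|f_\mu\|\le\tfrac43\|\tilde f_\mu\| .
\label{compare}
\ee

\emph{Products.} Suppose that $\ln|F|$ is subharmonic. The mean-value inequality for $|F(\zeta)e^{-\bar\zeta_0\zeta}|^2$ about $\zeta_0$ then gives $|F(\zeta_0)|e^{-|\zeta_0|^2/2}\le\|F\|$. Hence $\|FF'\|_*\le\sqrt2\,\|F\|\,\|F'\|$ for any $F'$. This applies both to $F=\tilde f_\mu$ and to $F=f_\mu$. We write
\be
\tilde f_\mu\tilde f_{\mu'}-f_{\mu+\mu'}=(\tilde f_\mu-f_\mu)\tilde f_{\mu'}+f_\mu(\tilde f_{\mu'}-f_{\mu'})
\ee
and use Eqs.~\eqref{A2} and \eqref{compare}. This proves Eq.~\eqref{A3}, because $\sqrt2\,\sqrt{9/8}\,(1+\frac43)=\frac72<4$.

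\section{Energy and uniqueness of the Laughlin state}\label{app:B}

\subsection{The interaction energy}

Take a state in the strip and place atoms 1 and 2 at the same point. The result has the form $L_y^{-1}\sum_{j,j'}e^{ik(2s^2+\mu_j+\mu_{j'})y}X_{jj'}(u)$, where $X_{jj'}$ also depends on the other atoms. Norms below include the integrals over those atoms. The integral over $y$ separates different values of $j+j'$, and each value has at most $D$ terms. Thus
\be
\langle\hat H_{\rm int}\rangle=\frac UD\sum_n\Big\|\sum_{j+j'=n}X_{jj'}\Big\|_*^2\le U\sum_{j,j'}\|X_{jj'}\|_*^2 .
\label{CS}
\ee
Since $\hat\Pi$ is a projector, this shows that $\hat H_{\rm int}\le U$ on the strip.

For $\Psi_P$, let $W[P]$ be the middle expression in Eq.~\eqref{CS} with $\tilde f$ replaced by $f$ for the two colliding atoms. We apply the inequality in Eq.~\eqref{CS} to the difference and use Eq.~\eqref{A3}. The triangle inequality gives
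\be
\Big|\langle\Psi_P|\hat H_{\rm int}|\Psi_P\rangle^{1/2}-W[P]^{1/2}\Big|\le4\sqrt{\epsilon U}\,\|\Psi_P\| .
\label{close}
\ee
Define $P^\times(\xi,\xi_3,\dots)=P(\xi,\xi,\xi_3,\dots)$. Because $f_\mu f_{\mu'}=f_{\mu+\mu'}$, the form $W$ depends only on the coefficients of $P^\times$:
\be
W[P]=\frac UD\sum_{n,j_3,\dots,j_N}|P^\times_{n,j_3,\dots,j_N}|^2\,
\big\|(1+\zeta/R)^{n/q}\big\|_*^2\prod_{i\ge3}\|\psi_{j_i}\|^2 .
\label{W}
\ee

For the polynomials of Result 3(i) we have $P^\times=0$, so the interaction energy is at most $16\epsilon U$. The kinetic energy is diagonal among the $\psi_j$, since they have different $\nu$. By Eq.~\eqref{A1} it is at most $N\epsilon E_R$. This proves Eq.~\eqref{upper}.

\subsection{An inequality for symmetric polynomials}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $\ell^1$ and $\ell^2$ norms of the coefficients of a polynomial, and let $\mathcal V_n=\prod_{i<j\le n}(\xi_i-\xi_j)^2$. From now on $D=2N-1$. We claim that for every $P$ there is a constant $c$ with
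\be
\|P-c\,\mathcal V_N\|_2\le N^{4N}\|P^\times\|_2 .
\label{poly}
\ee

Consider the grid on which every variable is a $D$th root of unity. We show the following by induction on $n\le N$. If $P$ is symmetric in $n$ variables, with degree at most $2n-2$ in each, then $|P-c\mathcal V_n|\le B_n\|P^\times\|_1$ on the grid for some $c$. For $n=1$, $P$ is constant and we may take $B_1=0$.

For $n\ge2$, let $P_1(\xi_2,\dots,\xi_n)$ be the coefficient of $\xi_1^{2n-2}$. Split it as $P_1=P'+P''$, where $P'$ contains the monomials of degree at most $2n-4$ in every variable. The terms of $P_1$ containing $\xi_2^{2n-2}$ are those of $P^\times$ containing $\xi^{4n-4}$. The terms containing $\xi_2^{2n-3}$ are half of those of $P^\times$ containing $\xi^{4n-5}$. By symmetry, $\|P''\|_1\le(n-1)\|P^\times\|_1$.

For $n\ge3$, the coefficients of $P_1^\times$ are among those of $P^\times$, so $\|P'^\times\|_1\le n\|P^\times\|_1$. For $n=2$, $P'$ is constant. In either case the induction hypothesis gives a $c$ such that, on the grid,
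\be
|P_1-c\,\mathcal V_{n-1}|\le n(B_{n-1}+1)\|P^\times\|_1 .
\label{top}
\ee

Now fix a grid point. If two coordinates coincide, then $\mathcal V_n=0$ and $|P|\le\|P^\times\|_1$. Otherwise put $\rho_i=\prod_{l\ne i}|\xi_i-\xi_l|$, and relabel the variables so that $\rho_1$ is the smallest. Hadamard's inequality for the Vandermonde determinant gives $\prod_i\rho_i\le n^n$, and hence $\rho_1\le n$.

Let $\ell_j$ be the Lagrange polynomials for the nodes $\xi_2,\dots,\xi_n$. Hermite interpolation in $\xi_1$ reads
\be
P=P_1\prod_{l\ge2}(\xi_1-\xi_l)^2+\sum_{j\ge2}\ell_j(\xi_1)^2
\Big\{\big[1-2\ell_j'(\xi_j)(\xi_1-\xi_j)\big]P_{(j)}+(\xi_1-\xi_j)(\partial_1P)_{(j)}\Big\},
\ee
where the subscript $(j)$ means that the first argument is set to $\xi_j$. The factors obey the following bounds:
\begin{itemize}
\item $|\ell_j(\xi_1)|=\rho_1/\rho_j\le1$, by the choice of labels;
\item $|\ell_j'(\xi_j)|\le(n-2)D/4$, since distinct roots of unity are at least $4/D$ apart;
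\item $|P_{(j)}|\le\|P^\times\|_1$ and $|(\partial_1P)_{(j)}|=\frac12|\partial_\xi P^\times|\le2(n-1)\|P^\times\|_1$.
\end{itemize}
Each expression in braces is thus at most $[1+(n-2)D+4(n-1)]\|P^\times\|_1\le2N^2\|P^\times\|_1$. With Eq.~\eqref{top} and $\rho_1\le n$, we may take $B_n=N^3(B_{n-1}+3)$. This gives $B_N\le N^{3N}$.

By the discrete Parseval identity, $\|P-c\mathcal V_N\|_2$ is at most the maximum on the grid. Finally, $P^\times$ has at most $D^N\le N^{2N}$ coefficients, so $\|P^\times\|_1\le N^N\|P^\times\|_2$. This proves Eq.~\eqref{poly}.

\subsection{Uniqueness}

By the mean-value inequality at $\zeta=0$, every norm in Eq.~\eqref{W} is at least one. Hence $W[P]\ge(U/D)\|P^\times\|_2^2$.

We also need an upper bound on $\|\psi_j\|$. Condition~\eqref{size} implies $\mu_j\le2N/q\le R^2/2$. We use Eq.~\eqref{compare} and the inequality $|1+\zeta/R|^{2\mu}\le\exp[\mu(2\,{\rm Re}\,\zeta/R+|\zeta|^2/R^2)]$. A Gaussian integral then gives
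\be
\|\psi_j\|^2\le\tfrac92\,e^{2\mu_j^2/R^2}\le C\equiv\exp\big(2+2N^2/q^2s^2\big).
\ee
Condition~\eqref{size} states precisely that $C^NN^{8N}\le e^{2s^2}$. With Eq.~\eqref{poly}, we obtain
\be
\min_c\|\Psi_P-c\Psi_{\rm L}\|^2\le D\,e^{2s^2}\,W[P]/U .
\label{dist}
\ee

It remains to include the higher bands. Fix $\nu$ in the strip, let $\phi$ be the normalised trial orbital, and let $\phi'$ be any unit vector orthogonal to it. By Eq.~\eqref{gap}, $\|\hat T_\nu\phi\|^2+\|\hat T_\nu\phi'\|^2\ge1/4$. The first term is at most $\epsilon/\pi^2<0.01$, so the second is at least $0.24$. The component $\chi'$ of any $\chi$ orthogonal to $\phi$ therefore satisfies
\be
0.24\,\|\chi'\|^2\le\|\hat T_\nu\chi'\|^2\le2\|\hat T_\nu\chi\|^2+2\epsilon\pi^{-2}\|\chi\|^2 .
\ee
This gives $\|\chi'\|^2\le9\|\hat T_\nu\chi\|^2+\epsilon\|\chi\|^2$.

Decompose the state of Result 3(ii) as $\Psi=\Psi_P+\Psi_\perp$, where $\Psi_P$ is its projection onto the states built from the $\psi_j$. Summing the last bound over the atoms gives
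\be
\|\Psi_\perp\|^2\le9E/E_R+N\epsilon .
\label{perp}
\ee
Equation~\eqref{close} and $\hat H_{\rm int}\le U$ give $\sqrt{W[P]/U}\le\sqrt{E/U}+\|\Psi_\perp\|+4\sqrt\epsilon$. Using $N\ge2$, we find
\be
\frac{W[P]}U\le3\Big[\frac EU+\frac{9E}{E_R}+(N+16)\epsilon\Big]\le27\Big(\frac EU+\frac E{E_R}+N\epsilon\Big).
\ee
The infidelity $1-|\langle\Psi_{\rm L}|\Psi\rangle|^2$ is the sum of the left-hand sides of Eqs.~\eqref{dist} and \eqref{perp}. Since $D<2N$, Eq.~\eqref{lower} follows.

\end{document}
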